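# Gaussian Partitioning in Polynomial Time and a PTAS for Multi-Index Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Diakonikolas, Iakovidis, Kane and Ma recently showed that a distribution that is $(q,\sigma)$-smooth with respect to the Gaussian can be cut into thin strips, on most of which it matches low-degree Gaussian moments. The number of strips and the running time are quasi-polynomial in $1/\sigma$. We prove that this is unavoidable for strips. We then give a *soft* Gaussian partition whose size and running time are polynomial in $1/\sigma$, and whose pieces match Gaussian moments in every direction.

We apply it to agnostic learning with error $(1+c)\mathrm{opt}+\epsilon$ under smooth marginals.

- **Multi-index models.** We obtain a polynomial-time approximation scheme (PTAS) for well-behaved multi-index models. Only a quasi-polynomial scheme was known.
- **Functions of halfspaces.** For Boolean functions of $k$ halfspaces and any fixed $\theta>0$, we obtain running time $C\,d^{\widetilde O(k^2/c^2)}\sigma^{-\theta}\epsilon^{-1-\theta}$, with $C$ independent of $d,\sigma,\epsilon$. The exponent of $d$ matches the Statistical Query (SQ) lower bound up to logarithmic factors, and the exponent of $1/\epsilon$ is optimal up to $\theta$. The previous bound was $d^{\widetilde O(k^5/c^4)}2^{\mathrm{polylog}(1/(\sigma\epsilon))}$.

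## 1 Introduction

Boosting a learner for Gaussian inputs forces it to work with reweightings of the Gaussian. These can have very non-Gaussian moments, so polynomial approximation bounds do not apply to them directly. Two recent papers [DKM26, DIKM26] handle this by splitting the reweighted distribution into pieces whose moments are under control. Both take quasi-polynomial time. This paper removes that overhead for a Gaussian reference.

Throughout, $\gamma$ is the standard Gaussian. For a measure $\mu$ and a function $w$, we write $\mu(w)=\int w\,d\mu$. When $w\ge0$, $\mu_w$ is the probability measure proportional to $w\mu$.

**Definition 1.1 (Smoothness [LMZ26]).** For $q\ge1$ and $\sigma\in(0,1]$, a distribution $Q$ is *$(q,\sigma)$-smooth* with respect to $P$ if $Q(E)\le P(E)^{1/q}/\sigma$ for all events $E$. When $P$ is not named, it is $\gamma$.

A distribution $\mu$ *matches $k$ moments on a subspace $V$ with slack $\Delta$* if $|\mu((v\cdot x)^i)-\gamma((v\cdot x)^i)|\le\Delta$ for all unit $v\in V$ and all $i\le k$.

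### 1.1 Gaussian Partitioning

For a polyhedral cell $R$, let $V_R$ be the span of its constraint normals. Call $R$ *good* if its projection onto $V_R$ has diameter at most $\delta$ and $Q\mid R$ matches $k$ moments on $V_R^\perp$ with slack $\Delta$. The main theorem of [DIKM26] finds, in time $d^{O(k)}B$, a partition into at most
$$B=\exp\Big((qk)^{O(k)}\Delta^{-O(1)}\log^{O(k)}\tfrac{2}{\sigma\eta}\,\log\tfrac2\delta\Big)$$
cells, with good cells carrying mass $1-\eta$. One would like $B$ to be polynomial in $1/\sigma$. For strips this is false, and the form of the bound above is tight.

**Theorem 1.2 (Lower Bound for Strips).** Let $k$ be even, $\sigma\le1/e$ and $\delta,\Delta\le1/2$. There is a $(2,\sigma)$-smooth $Q$ such that every polyhedral partition whose good cells carry mass at least $1/2$ has at least
$$\tfrac14\exp\Big(\tfrac1{16}\log^{(k-2)/4}(1/\sigma)\,\log(1/\delta)\Big)$$
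cells.

We therefore change the shape of the pieces. A *bump* is a finite, possibly empty, product of functions $\exp(-(a\cdot x-b)^2)$ with $a\ne0$. For a bump $w$, the measure $\gamma_w$ is a Gaussian $\mathcal N(m,\Sigma)$. Its *whitening map* is $\phi_w(x)=\Sigma^{-1/2}(x-m)$.

**Definition 1.3 (Soft Partition).** A list of bumps $w_1,\dots,w_N$ assigns a point $x$ to piece $j$ with probability
$$\pi_j(x)=w_j(x)\prod_{i<j}(1-w_i(x)),$$
and to no piece with the remaining probability. The $j$th piece of $Q$ is $Q_j=Q_{\pi_j}$. The *whitened piece* $\bar Q_j$ is the image of $Q_j$ under $\phi_{w_j}$.

**Theorem 1.4 (Gaussian Partitioning in Polynomial Time).** Let $Q$ be $(q,\sigma)$-smooth on $\mathbb R^d$, let $k\ge1$ and $\eta,\Delta\in(0,1/2)$, and set
$$B=\Big(\frac2{\sigma\eta}\Big)^{q^2(2k)^{O(k)}/\Delta^4}.$$
There is an algorithm that, given samples from $Q$, runs in time $d^{O(k)}B$. With probability $0.99$ it returns a soft partition with at most $B$ pieces, and a set $\mathcal G$ of *certified* pieces with $\sum_{j\in\mathcal G}Q(\pi_j)\ge1-\eta$. Every $j\in\mathcal G$ satisfies:

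1. $Q(\pi_j)\ge1/B$.
2. $\bar Q_j$ matches $k$ moments on all of $\mathbb R^d$ with slack $\Delta$.

No diameter condition is needed, because no direction is excluded from the moment guarantee. A polynomial number of pieces is necessary (Proposition 6.1).

### 1.2 Algorithmic Applications in Learning Theory

For a distribution $D$ on $\mathbb R^d\times\{\pm1\}$ and a class $\mathcal F$, let $\mathrm{err}(h)=\Pr_D[h(x)\ne y]$ and $\mathrm{opt}=\inf_{f\in\mathcal F}\mathrm{err}(f)$. A *$K$-MIM* (multi-index model) is a Boolean function of a $K$-dimensional projection of $x$. We use two of the three conditions that define well-behaved classes in [DIKM26].

- **(W1)** If $f\in\mathcal F$, $W$ is a subspace and $b\in W^\perp$, then $x\mapsto f(b+x_W)$ is in $\mathcal F$.
- **(W2)** For each $f\in\mathcal F$ and $a>0$, there are polynomials $p^-\le f\le p^+$ of degree at most $\ell(a)$ with $\gamma(p^+-p^-)\le a$.

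Their third condition, bounded Gaussian surface area, is not needed.

**Theorem 1.5 (PTAS for MIMs).** Let $\mathcal F$ be a class of $K$-MIMs on $\mathbb R^d$, $d\ge2K$, satisfying (W1) and (W2). Let $c,\epsilon\in(0,1/2)$ and $\ell_c=\ell(c_0c)$ for an absolute constant $c_0>0$. If the marginal $D_x$ is $(q,\sigma)$-smooth, then error $(1+c)\mathrm{opt}+\epsilon$ can be achieved with probability $0.99$ in time
$$d^{O(\ell_c)}\Big(\frac2{c\sigma\epsilon}\Big)^{q^2(2K\ell_c)^{O(\ell_c)}}.$$

This covers convex sets and polynomial threshold functions of bounded intrinsic dimension. In this generality the exponent of $1/\epsilon$ must depend on the class (Remark 6.3). For functions of halfspaces it can be made essentially $1$.

**Theorem 1.6 (Functions of Halfspaces).** Let $\mathcal F$ be the class of Boolean functions of $k$ affine halfspaces, and let $c,\epsilon,\theta\in(0,1/2)$. If $D_x$ is $(q,\sigma)$-smooth, then error $(1+c)\mathrm{opt}+\epsilon$ can be achieved with probability $0.99$ in time
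$$C(k,c,q,\theta)\cdot d^{\,O((k/c)^2\log^4(2k/c))}\cdot\sigma^{-\theta}\epsilon^{-1-\theta}.$$
The constant in the exponent of $d$ is absolute.

Even for Gaussian marginals, SQ algorithms need complexity $d^{\Omega(k^2/c^2)}$ (Proposition 6.2), and every algorithm needs $\Omega(1/\epsilon)$ samples.

| Functions of $k$ halfspaces | Marginal | Time in $d$ | Time in $\epsilon$ |
|---|---|---|---|
| [DKM26] | logconcave | $d^{\exp(\mathrm{poly}(k/c))}$ | $2^{\mathrm{polylog}(1/\epsilon)}$ |
| [DIKM26] | smooth | $d^{\widetilde O(k^5/c^4)}$ | $2^{\mathrm{polylog}(1/\epsilon)}$ |
| Theorem 1.6 | smooth | $d^{\widetilde O(k^2/c^2)}$ | $\epsilon^{-1-\theta}$ |

The constant $C(k,c,q,\theta)$ is very large, and we do not claim that the exponent of $1/\epsilon$ in Theorem 1.5 is optimal. We do not treat logconcave marginals, or the testable, positive-example and reliable models of [DIKM26].

### 1.3 Overview of Techniques

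**Constructing the partition.** Call a bump *$\beta$-heavy* for $\mu$ if $\mu(w)\ge\gamma(w)^\beta$. While a heavy bump exists, we reweight by it and whiten. Smoothness limits how long this can continue. When it stops, we remove the resulting piece and start again. For $\beta$ close to $1$, a distribution with no heavy bump has Gaussian moments.

**Finding a direction.** The earlier algorithms search a subspace of dimension $\log^{O(k)}(1/\sigma)$ exhaustively. We observe that a direction of extremal discrepancy is a *Stein vector* $\mathbf E[X\psi(X)-\nabla\psi(X)]$ for a low-degree polynomial $\psi$. After adding noise to $X$, the relevant Stein vectors form a convex set of Gaussian width $O(\sqrt{\log(1/\sigma)})$. Projecting a random point onto this set then finds the direction with probability $\sigma^{O(1)}$.

**Functions of halfspaces.** For small $\beta$ there are only $\sigma^{-\theta}$ pieces, but they are not Gaussian. We show that each has a subspace of polylogarithmic dimension outside which it has Gaussian moments. Inside this subspace it has light tails and no heavy thin slabs. We can afford high-degree polynomials inside the subspace, and a multiscale construction gives degree $\widetilde O(k^2/c^2)$ outside it.

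### 1.4 Related Work

The scheme of partitioning, regressing and boosting is due to [DKM26, DIKM26]. The first of these already has polynomially many regions, but with logconcave references and quasi-polynomial time. Our Hermite dimension reduction in Section 5 adapts theirs.

A PTAS was known for homogeneous halfspaces [Dan15, DKKTZ21]. The case of general halfspaces was posed as open in [DKKTZ21], and Theorem 1.6 with $k=1$ answers it. Lemma 5.2 improves the Gaussian sandwiching degree $\widetilde O(k^5/\eta^4)$ of [KSV26] (see also [GOWZ10]) to $\widetilde O(k^2/\eta^2)$. It builds on the Fourier mollification method of [DKN10].

Our greedy procedure is a Gaussian analogue of the density-restoring partition of [GPW17]. Related decompositions, without efficient algorithms of the kind needed here, appear in [Eld20, GSTW23, Wan26]. Stein vectors come from non-Gaussian component analysis [BKSSM06], where entropy methods were used in [GS19]. Our booster is a clipped version of [KK09]; see also [Fel10]. The proof of Theorem 1.2 combines the certificate argument of [BI87] with the adaptive sensing bound of [ACD13].

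**Organization.** Section 2 has preliminaries. Sections 3, 4 and 5 prove Theorems 1.4, 1.5 and 1.6. Section 6 proves the lower bounds.

## 2 Preliminaries and Notation

We write $x_W$ for the projection onto $W$, $\|\cdot\|_{r,\mu}$ for the $L_r(\mu)$ norm, and $h_j$ for the orthonormal Hermite polynomials. For a $(q,\sigma)$-smooth distribution we put
$$\Lambda=q\log(e/\sigma).$$

We work in the real-number model and solve convex programs by the ellipsoid method. Every subroutine uses fresh samples. Its failure probability can be reduced to $\zeta$ at a cost factor $\mathrm{polylog}(1/\zeta)$, by repetition or by medians of means. We take $\zeta$ small enough for a union bound and assume that all calls succeed. Each $\mathrm{poly}(\cdot)$ has absolute degree.

**Lemma 2.1.** Let $Q$ be $(q,\sigma)$-smooth with respect to $P$, and let $r\ge1$.

- (a) If $0\le w\le1$, then $Q(w)\le P(w)^{1/q}/\sigma$. Hence smoothness is preserved when the same randomized map is applied to $P$ and $Q$.
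- (b) If $Y$ is standard normal under $P$, then $\|Y\|_{r,Q}\le e\sqrt{2qr+2\Lambda}$. If $P=\gamma$ and $\deg p\le k$, then $\|p\|_{r,Q}\le e(2qr+2\Lambda)^{k/2}\|p\|_{2,\gamma}$.
- (c) $Q(dQ/dP>M)\le M^{-1/q}/\sigma$ for all $M>0$, and $\mathrm{KL}(Q\|P)\le\Lambda$.

*Proof.* For (a), integrate over the level sets of $w$ and use Jensen's inequality.

For (b), let $s=r+\log(e/\sigma)$ and $u=\|Y\|_{2qs,P}$, for any random variable $Y$. Markov's inequality and smoothness give $Q(|Y|>t)\le\sigma^{-1}(u/t)^{2s}$. Integrating, $Q(|Y|^s)\le(1+1/\sigma)u^s\le(eu)^s$. Now bound $u$ by Gaussian hypercontractivity.

For (c), use $P(dQ/dP>M)\le1/M$. Then $\mathrm{KL}(Q\|P)\le\int_0^\infty\min\{1,e^{-t/q}/\sigma\}\,dt=\Lambda$. ∎

**Fact 2.2 ([DIKM26, Appendix B]).** If $\mu$ matches $k$ moments on $\mathbb R^K$ with slack $\Delta$ and $\deg p\le k$, then $|\mu(p)-\gamma(p)|\le(2Kk)^{O(k)}\Delta\|p\|_{1,\gamma}$.

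**Fact 2.3 ($L_1$ regression [KKMS08]).** Let $\mathcal V$ be an explicit $n$-dimensional space of polynomials. In time $\mathrm{poly}(n,d,1/\eta)$ one can find $h$ with $\mathrm{err}(h)\le\frac12\inf_{p\in\mathcal V}\mathbf E|y-p(x)|+\eta$.

We also use Bernstein's inequality. If a bounded function $g$ has Fourier transform supported in a compact set $\Xi$, then $\|\partial_ug\|_\infty\le\max_{\xi\in\Xi}|\xi\cdot u|\,\|g\|_\infty$.

An *elementary bump* is $w_{v,b,\rho}(x)=\exp(-(v\cdot x-b)^2/(2\rho^2))$, with $|v|=1$ and $0<\rho\le1$. Its Gaussian mass is
$$\gamma(w_{v,b,\rho})=\frac{\rho}{\sqrt{1+\rho^2}}\exp\Big(-\frac{b^2}{2(1+\rho^2)}\Big)\le2^{-1/2}.\tag{1}$$
If $X\sim\mu$ and $g\sim\gamma$ are independent, then $v\cdot(X+g)$ has density $b\mapsto\mu(w_{v,b,1})/\sqrt{2\pi}$.

## 3 Gaussian Partitioning in Polynomial Time

### 3.1 Partitioning Algorithm

Let $\mathcal P$ be a property of distributions and let $\beta\in(0,1)$. A *$(\beta,p_0)$-finder for $\mathcal P$* takes samples from a smooth $\mu$ and does one of two things. It either returns an elementary bump with $\mu(w)\ge\gamma(w)^\beta\ge p_0$, or correctly certifies that $\mu$ has $\mathcal P$.

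**Algorithm 1.** Set
$$M=\Big(\frac4{\sigma\eta}\Big)^q,\qquad \kappa=\Big(\frac{\eta}{8M}\Big)^{1/(1-\beta)},\qquad \xi=\frac{\eta\kappa^\beta}4.$$
For $j=1,2,\dots$:

1. Let $R$ be the measure $\prod_{i<j}(1-w_i)\cdot Q$. Estimate its total mass to within $\eta/8$, and stop if the estimate is below $3\eta/8$.
2. Set $w=1$. While $\gamma(w)>\kappa$, run the finder, with smoothness parameters $(q,\sigma\xi)$, on the image of $R_w$ under $\phi_w$.
   - If it certifies, add $j$ to $\mathcal G$ and leave the loop.
   - If it returns $w'$, replace $w$ by $w\cdot(w'\circ\phi_w)$.
3. Set $w_j=w$.

**Lemma 3.1.** Algorithm 1 produces at most $1/(p_0\xi)$ pieces. The certified pieces have total mass at least $1-\eta$. Each has mass at least $\xi$, and its whitening has $\mathcal P$. The running time is polynomial in $d$, $1/(p_0\xi)$, $\log(1/\kappa)$ and the time of the finder.

*Proof.* In Step 2, $R$ has mass at least $\eta/4$. An update multiplies $\gamma(w)$ by $\gamma(w')$, and multiplies $R(w)$ by at least $\gamma(w')^\beta$. So throughout,
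$$R(w)\ge(\eta/4)\,\gamma(w)^\beta.\tag{2}$$
By (1), the loop has $O(1+\log(1/\kappa))$ iterations.

Whenever the finder is called, (2) gives $R(w)\ge\xi$. Thus $R_w$ can be sampled by rejection. By Lemma 2.1(a),
$$R_w(E)\le Q(w1_E)/\xi\le\gamma_w(E)^{1/q}/(\sigma\xi),$$
so the finder's input is $(q,\sigma\xi)$-smooth.

We have $Q(\pi_j)=R(w_j)$. This is at least $\xi$ for a certified piece and at least $p_0\xi$ for every piece. This bounds the number of pieces.

If $j$ is not certified, then $\gamma(w_j)\le\kappa$, and (2) gives $Q(\pi_j)\ge2M\gamma(w_j)$. Let $E=\{dQ/d\gamma>M\}$, so that $Q(E)\le\eta/4$ by Lemma 2.1(c). Then
$$Q(\pi_j1_{E^c})\le M\gamma(w_j)\le Q(\pi_j)/2,$$
so $Q(\pi_j)\le2Q(\pi_j1_E)$. Since $\sum_j\pi_j\le1$, the uncertified pieces have total mass at most $\eta/2$. The mass left at termination is also at most $\eta/2$. ∎

Once the direction of a heavy bump is known, the bump is easy to find.

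**Lemma 3.2 (Bump Search).** Fix a list $\mathcal L$ of unit vectors, $\rho\in(0,1]$, $T\ge1$ and $0<\beta'<\beta<1$. Let $p_0=(\rho e^{-T^2/2}/2)^\beta$. There is a procedure with running time $\mathrm{poly}(d,|\mathcal L|,T,1/\rho,1/p_0,1/(\beta-\beta'))$ that returns only $\beta$-heavy bumps with $\gamma(w)^\beta\ge p_0$. It returns one whenever some $w_{v,b,\rho}$ with $v\in\mathcal L$ and $|b|\le T$ is $\beta'$-heavy.

*Proof.* By (1), all these bumps have $\gamma(w)^\beta\ge p_0$. A $\beta'$-heavy one has margin
$$\mu(w)-\gamma(w)^\beta\ge\varepsilon:=p_0(\beta-\beta')/3.$$
The margin is $(T+1/\rho)$-Lipschitz in $b$. Estimate it to within $\varepsilon/4$ on a grid of spacing $\varepsilon/(2T+2/\rho)$, and return any bump whose estimate is at least $\varepsilon/4$. ∎

### 3.2 Finding Directions from Stein Vectors

Let $X\sim\mu$ be $(q,\sigma)$-smooth, and let $g\sim\gamma$ be independent of $X$. For $t\in(0,1)$ and a polynomial $\psi$, define
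$$X_t=\sqrt{1-t}\,X+\sqrt t\,g,\qquad \mathsf S_t\psi=\mathbf E[X_t\psi(X_t)-\nabla\psi(X_t)].$$
The law of $X_t$ is also $(q,\sigma)$-smooth. Let $s_t$ be the gradient of the logarithm of its density relative to $\gamma$. Integration by parts gives
$$\mathsf S_t\psi=\mathbf E[s_t(X_t)\psi(X_t)].\tag{3}$$
The function $s_t$ is used only in the analysis.

**Lemma 3.3.**

- (a) For $r\ge1$, $(\mathbf E|s_t(X_t)|^r)^{1/r}\le e\sqrt{(2qr+2\Lambda)/t}$.
- (b) Among any $J$ distinct numbers $2^{-i}$, $i\ge1$, some $t$ has $\mathbf E|s_t(X_t)|^2\le4\Lambda/(tJ)$.

*Proof.* (a) Let $G=\sqrt t\,X-\sqrt{1-t}\,g$. Gaussian integration by parts in $g$ gives $\mathbf E\nabla\psi(X_t)=\mathbf E[g\,\psi(X_t)]/\sqrt t$ for test functions $\psi$. Comparing with (3),
$$s_t(X_t)=\sqrt{(1-t)/t}\;\mathbf E[G\mid X_t].$$
Let $n(x)$ be a unit vector in the direction of $s_t(x)$. Then $|s_t(X_t)|\le t^{-1/2}\,\mathbf E[n(X_t)\cdot G\mid X_t]$. If $X$ had law $\gamma$, then $G$ would be a standard Gaussian independent of $X_t$, so $n(X_t)\cdot G$ would be standard normal. Apply Lemma 2.1(b) and Jensen's inequality.

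(b) The relative Fisher information $I(t)=\mathbf E|s_t(X_t)|^2$ is non-increasing in $t$, and de Bruijn's identity states that
$$\int_0^1\frac{I(t)}{2(1-t)}\,dt=\mathrm{KL}(\mu\|\gamma)$$
(see [BGL14, Chapter 5]). Hence $\int_0^1I\le2\Lambda$. Sum the inequality $tI(t)/2\le\int_{t/2}^tI$ over the $J$ values. ∎

**Proposition 3.4 (Listing Stein Vectors).** Given $k\ge1$, $r\ge2$, $t\in(0,1)$, $\rho\le1/2$, $R\ge1$ and $A,S>0$, one can output a list of
$$N_0=\exp\big(O((1+rA^2S^2)/\rho^4)\big)$$
unit vectors in time $\mathrm{poly}(N_0,(d+k)^k,(10\Lambda)^k,R,1/t)$, with the following guarantee. Suppose $\mathbf E|s_t(X_t)|^r\le S^r$, and let $r'=r/(r-1)$. Fix a polynomial $\psi$ of degree at most $k$ with
$$|\mathsf S_t\psi|=1,\qquad\|\psi(X_t)\|_{r'}\le A,\qquad\|\psi\|_{2,\gamma}\le R.$$
Then, with high probability, the list contains a vector within $\rho$ of $\mathsf S_t\psi$.

*Proof.* Let $\Phi$ be the vector of orthonormal Hermite polynomials of degree at most $k$. Let $\mathbf M$ be the matrix of the linear map $a\mapsto\mathsf S_t\langle a,\Phi\rangle$. Draw $N$ copies $x_i$ of $X_t$, and let $\widehat{\mathbf M}$ be the empirical version of $\mathbf M$. For the analysis, put
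$$\widetilde{\mathbf M}=\frac1N\sum_i s_t(x_i)\Phi(x_i)^\top.$$

By (3), both matrices have mean $\mathbf M$. By Lemmas 2.1(b) and 3.3(a), the entries of their summands have second moments $O(k(10\Lambda)^{k+1}/t)$. So for some $N$ within the time bound, Chebyshev's and Markov's inequalities show that the following hold together with probability at least $0.7$:

- Both matrices are within $\varepsilon=\rho/(8R\sqrt d)$ of $\mathbf M$ in operator norm.
- The empirical $L_r$ norm of $|s_t|$ is at most $10S$.
- The empirical $L_{r'}$ norm of $\psi$ is at most $10A$.

Assume this event. The algorithm forms the compact convex set
$$Z=\big\{\widehat{\mathbf M}a:\ |a|\le R,\ \langle a,\Phi\rangle\text{ has empirical }L_{r'}\text{ norm at most }10A\big\}.$$
It contains a point $\hat y$ within $\rho/8$ of $\mathsf S_t\psi$.

*The set $Z$ has small Gaussian width.* Let $u\sim\gamma$. Replacing $\widehat{\mathbf M}$ by $\widetilde{\mathbf M}$ and using Hölder's inequality,
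$$\max_{z\in Z}u\cdot z\le10A\Big(\frac1N\sum_i|u\cdot s_t(x_i)|^r\Big)^{1/r}+2\varepsilon R|u|.$$
So $\mathbf E\max_{z\in Z}u\cdot z\le\omega:=100\sqrt r\,AS+1$.

*Random projections onto $Z$ find $\hat y$.* Set $\lambda=\rho^2/(32\omega)$. The projection $z$ of $\hat y+\lambda u$ onto $Z$ satisfies $|z-\hat y|^2\le\lambda\,u\cdot(z-\hat y)$. Hence $\mathbf E|z-\hat y|^2\le\rho^2/32$, and $|z-\hat y|\le\rho/4$ with probability at least $1/2$.

By Cauchy–Schwarz, every event $E$ satisfies
$$\Pr[\hat y+\lambda u\in E]^2\le e^{|\hat y|^2/\lambda^2}\Pr[\lambda u\in E].$$
Therefore the projection of $\lambda u$ onto $Z$ is within $\rho/4$ of $\hat y$ with probability at least $e^{-4/\lambda^2}/4$.

The algorithm computes $O(e^{4/\lambda^2})$ independent such projections, each to accuracy $\rho/8$, and normalizes them. With constant probability one of them is within $\rho/2$ of $\mathsf S_t\psi$ before normalization, hence within $\rho$ after it. Repetition amplifies the success probability. ∎

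### 3.3 Proof of the Partitioning Theorem

*Proof of Theorem 1.4.* We may assume that $k$ is even. Put $a_0=\Delta/(2k)^k$ and $\nu=a_0^2/100$. We construct a finder for moment matching with $\beta=1-\nu/2$. Until the last step, $\sigma$ and $\Lambda$ refer to the finder's input $X\sim\mu$. Define
$$F_j(u)=\mathbf E\,h_j(u\cdot X_{1/2}),\qquad a=\max_{1\le j\le k,\ |u|=1}|F_j(u)|.$$

*If $a\le a_0$, the moments match.* We have $\mathbf E\,h_j(u\cdot X)=2^{j/2}F_j(u)$ for unit $u$. For $i\le k$, the Hermite coefficients of $z^i$ have Euclidean norm at most $(2k)^{k/2}$. So every directional moment of $X$ through degree $k$ is within $\sqrt k\,(4k)^{k/2}a\le(2k)^ka$ of its Gaussian value.

It therefore suffices to find a heavy bump when $a>a_0$, and to certify whenever none is found.

*Finding a direction.* Let $(j,u)$ attain $a$. Stationarity on the sphere shows that $\mathbf E[X_{1/2}\,h_{j-1}(u\cdot X_{1/2})]$ is parallel to $u$. Since $zh_{j-1}-h_{j-1}'=\sqrt j\,h_j$, the polynomial
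$$\psi(x)=\frac{h_{j-1}(u\cdot x)}{\sqrt j\,F_j(u)}$$
satisfies $\mathsf S_{1/2}\psi=u$. Also $\|\psi\|_{2,\gamma}\le1/a_0$.

The Hermite expansion of $z^k$ gives $\mathbf E(u\cdot X_{1/2})^k\le(2k)^k(1+a)$. As $|h_{j-1}(z)|\le(2k)^{O(k)}(1+|z|^{k-1})$, we obtain
$$\|\psi(X_{1/2})\|_{k/(k-1)}\le(2k)^{O(k)}\frac{1+a}{a}\le\frac{(2k)^{O(k)}}{\Delta}.$$

Apply Proposition 3.4 with $r=k$, $\rho=1/(4k)$ and $S^2=O(k\Lambda)$, the last from Lemma 3.3(a). It gives a list of size $\exp((2k)^{O(k)}\Lambda/\Delta^2)$ containing some $v$ with $|v-u|\le\rho$. On a great circle, $F_j$ is a trigonometric polynomial of degree at most $k$ bounded by $a$. Bernstein's inequality then gives $|F_j(v)|\ge a(1-k\pi\rho/2)>a_0/2$.

*Finding a bump.* Let $Y=v\cdot X_{1/2}$ and $I=[-T/\sqrt2,T/\sqrt2]$. Smoothness gives $\Pr[Y\notin I]\le2e^{-T^2/(4q)}/\sigma$, and Lemma 2.1(b) gives $\|h_j(Y)\|_2\le e(6\Lambda)^{k/2}$. By Cauchy–Schwarz, a choice
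$$T^2=O\big(\Lambda+qk\log(6\Lambda)+q\log(1/a_0)\big)$$
ensures that $\Pr[Y\notin I]\le\nu$, and that $\mathbf E[|h_j(Y)|1_{Y\notin I}]$ and $\gamma(|h_j|1_{I^c})$ are both at most $a_0/10$.

The density of $Y$ relative to $\gamma$ is $\varrho(y)=\mu(w)/\gamma(w)$, where $w=w_{v,\sqrt2y,1}$. Suppose no such bump with $y\in I$ is $(1-\nu)$-heavy. Then (1) gives $\varrho(y)^2\le2^\nu e^{\nu y^2}$ on $I$, so
$$\gamma\big((\varrho-1)^21_I\big)\le2^\nu(1-2\nu)^{-1/2}-1+2\Pr[Y\notin I]\le4\nu.$$
It follows that
$$|F_j(v)|=|\gamma((\varrho-1)h_j)|\le2\sqrt\nu+a_0/5<a_0/2,$$
a contradiction. Hence Lemma 3.2, with $\beta'=1-\nu$ and width $1$, returns a $\beta$-heavy bump.

*Complexity.* In Algorithm 1, $\log(1/\kappa)$ and $\log(1/\xi)$ are $O(q\nu^{-1}\log(2/(\sigma\eta)))$. So every finder call has
$$\Lambda\le\Lambda_0:=Cq^2\nu^{-1}\log(2/(\sigma\eta))$$
for an absolute constant $C$. Since $\Lambda_0\ge q^2$, we have $T^2=O(k\Lambda_0)$ and $1/p_0=e^{O(k\Lambda_0)}$. By Lemma 3.1, the number of pieces is at most $\exp((2k)^{O(k)}\Lambda_0/\Delta^2)$, and the time is $d^{O(k)}$ times a quantity of the same form. Substituting $1/\nu=(2k)^{O(k)}/\Delta^2$ gives the stated $B$. ∎

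## 4 Agnostic Learning via Gaussian Partitioning

### 4.1 Weak Learning

**Lemma 4.1.** Suppose we are given a soft partition of $Q=D_x$ with at most $B$ pieces, whose certified pieces each have mass at least $1/B$ and together have mass at least $1-\eta$. Suppose each certified piece comes with an explicit polynomial space $\mathcal V_j$ of dimension at most $n$, such that every $f\in\mathcal F$ has some $p\in\mathcal V_j$ with $Q_j(|f-p|)\le\eta$. Then a hypothesis of error at most $\mathrm{opt}+4\eta$ can be found in time $\mathrm{poly}(B,n,d,1/\eta)$.

*Proof.* Fix $f$ with $\mathrm{err}(f)\le\mathrm{opt}+\eta/2$. Assign examples to pieces at random, as in Definition 1.3, and apply Fact 2.3 with accuracy $\eta/2$ on each certified piece. The resulting $h_j$ has error at most that of $f$ plus $\eta$ on its piece. The randomized rule that uses $h_j$ on certified piece $j$, and predicts $1$ otherwise, has error at most $\mathrm{err}(f)+2\eta$.

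To make the rule deterministic, draw independent uniform $\tau_j\in[0,1]$ and send $x$ to the first $j$ with $w_j(x)>\tau_j$. Each $x$ goes to piece $j$ with probability $\pi_j(x)$, so the expected error is unchanged. By Markov's inequality, a draw is within $\eta$ of this expectation or better with probability at least $\eta/2$. Make $O(1/\eta)$ draws and select one by validation. ∎

### 4.2 Boosting

The following booster keeps the dependence on $1/\epsilon$ nearly linear.

**Lemma 4.2.** Let $c,\epsilon\in(0,1/2)$. Suppose an algorithm achieves error $\mathrm{opt}+c/8$ in time $T$ whenever the marginal is $(q,\sigma\epsilon)$-smooth, with a hypothesis that can be evaluated in time $T$. Then error $(1+3c)\mathrm{opt}+3\epsilon$ can be achieved under $(q,\sigma)$-smooth marginals in time $\mathrm{poly}(T,1/c,\log(1/\epsilon))/\epsilon$.

*Proof.* Let $A=\log(1024/(c^2\epsilon))$. Maintain a function $H:\mathbb R^d\to[-A,A]$, initially $0$. Put
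$$h=\mathrm{sign}(H),\qquad\omega=\min\{1,e^{-yH(x)}\},\qquad Z=\mathbf E\,\omega,\qquad D'=D_\omega.$$
Call a round *bad* if $\mathrm{err}(h)>(1+c)\mathrm{opt}+\epsilon$.

Consider a bad round. Since $\omega=1$ wherever $h$ errs, $Z\ge\mathrm{err}(h)>\epsilon$. So $D'$ can be sampled at cost factor $1/\epsilon$, and its marginal is $(q,\sigma\epsilon)$-smooth. Moreover,
$$\mathrm{opt}_{D'}\le\frac{\mathrm{opt}}Z\le\frac{\mathrm{err}_{D'}(h)}{1+c}.$$
If $\mathrm{err}_{D'}(h)\ge1/2+c/8$, then $-h$ has $D'$-error at most $1/2-c/8$. Otherwise $\mathrm{opt}_{D'}\le1/2-c/4$, and the given algorithm achieves $D'$-error $1/2-c/8$. Validating these two candidates yields a Boolean $g$ with $\mathbf E_{D'}[yg]\ge c/8$. Replace $H$ by $H+cg/32$, clipped to $[-A,A]$.

Let $\varphi(z)=e^{-z}$ for $z\ge0$ and $\varphi(z)=1-z$ for $z<0$, and set $\Psi=\mathbf E\,\varphi(yH)$. For $|u|\le1$,
$$\varphi(z+u)\le\varphi(z)-\min\{1,e^{-z}\}\,(u-2u^2).$$
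Clipping increases $\varphi$ by at most $e^{-A}$. So a bad round decreases $\Psi$ by at least
$$Zc^2/512-e^{-A}\ge Zc^2/1024.$$
Also $\mathrm{err}(h)\le\Psi\le(1+A)Z$, and initially $\Psi=1$. Hence one of the first $O(A^2/c^2)$ rounds is not bad.

Run that many rounds, stopping early if a round exceeds the sample or time budget of a bad round. By the multiplicative Chernoff bound, $O(\log(A/c)/(c^2\epsilon))$ fresh samples estimate the error of each hypothesis $h$ encountered to within $c(\mathrm{err}(h)+\epsilon)/4$. Return the one with the smallest estimate. ∎

### 4.3 Proof of the PTAS

The reference Gaussian differs from piece to piece. Condition (W1) already supplies the invariance that this requires.

**Lemma 4.3.** Assume (W1), (W2) and $d\ge2K$. For $f\in\mathcal F$ and a bump $w$, the function $f\circ\phi_w^{-1}$ has sandwiching polynomials of degree $\ell(a)$ and Gaussian gap at most $a$ that depend on only $K$ common directions.

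*Proof.* Write $\gamma_w=\mathcal N(m,\Sigma)$. Completing the square shows that $0\prec\Sigma\preceq I$ and $m\perp\ker(I-\Sigma)$. Write $f(x)=F(u_1\cdot x,\dots,u_K\cdot x)$ with the $u_i$ orthonormal, chosen so that $u_i^\top\Sigma u_j=\lambda_i1_{i=j}$. Then $0<\lambda_i\le1$, and $u_i\cdot m=0$ whenever $\lambda_i=1$.

Extend the $u_i$ to an orthonormal family by $u_1',\dots,u_K'$. Set
$$e_i=\sqrt{\lambda_i}\,u_i+\sqrt{1-\lambda_i}\,u_i',\qquad b=\sum_{\lambda_i<1}(u_i\cdot m)\Big(u_i-\sqrt{\tfrac{\lambda_i}{1-\lambda_i}}\,u_i'\Big),$$
and let $W$ be the span of the $e_i$. Then $b\in W^\perp$ and
$$f(b+x_W)=\tilde F(e_1\cdot x,\dots,e_K\cdot x),\qquad\text{where }\ \tilde F(z)=F\big((u_i\cdot m+\sqrt{\lambda_i}\,z_i)_{i\le K}\big).$$
This function lies in $\mathcal F$ by (W1). Averaging its sandwiching polynomials over $W^\perp$ gives sandwiching polynomials for $\tilde F$ on $\mathbb R^K$.

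Finally, $f(\phi_w^{-1}(x))=\tilde F(v_1\cdot x,\dots,v_K\cdot x)$ for the orthonormal vectors $v_i=\lambda_i^{-1/2}\Sigma^{1/2}u_i$. ∎

*Proof of Theorem 1.5.* Let $\eta=c/32$, $k=\ell(\eta/2)$ and $\Delta=(2Kk)^{-Ck}$ for a large absolute constant $C$. Given a $(q,\sigma\epsilon)$-smooth marginal, apply Theorem 1.4.

By Lemma 4.3 and Fact 2.2, on each certified piece every $f\in\mathcal F$ has degree-$k$ sandwiching polynomials with expected gap at most $\eta$. Lemma 4.1, with $\mathcal V_j$ the polynomials of degree at most $k$, gives error $\mathrm{opt}+c/8$. Apply Lemma 4.2, and divide $c$ and $\epsilon$ by $3$. ∎

## 5 Near-Optimal Learning of Functions of Halfspaces

Given degrees $m,\ell$ and a subspace $W$, let $\mathcal M_W$ be the space of polynomials of degree at most $m$ in $x_W$ and at most $\ell$ in $x_{W^\perp}$. Let $\mu^W$ be the product of the marginal of $\mu$ on $W$ with the standard Gaussian on $W^\perp$.

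### 5.1 A Partition with Few Pieces

**Theorem 5.1.** For all $q\ge1$ and $\theta,\alpha\in(0,1)$ there are $L\ge1$ and $\delta\in(0,1)$ such that the following holds for all $\ell\ge1$, all even $m\ge2$ and all $\tau,\eta\in(0,1/2)$. Let $C$ denote constants independent of $d$ and $\sigma$.

Given samples from a $(q,\sigma)$-smooth $Q$, in time $Cd^{O(\ell)}\sigma^{-\theta}$ one can find a soft partition with at most $B=C\sigma^{-\theta}$ pieces. The certified pieces each have mass at least $1/B$ and together have mass at least $1-\eta$. Each comes with a subspace $W$ of dimension at most $C\log^C(e/\sigma)$ such that $\mu=\bar Q_j$ satisfies:

- **(i)** $\|v\cdot x\|_{m,\mu}\le L\sqrt m$ for all unit $v\in W$.
- **(ii)** $\mu(|v\cdot x-b|\le\delta)\le\alpha$ for all unit $v\in W$ and all $b\in\mathbb R$.
- **(iii)** If $p\in\mathcal M_W$ depends on $x_{W^\perp}$ only through a subspace $V\subseteq W^\perp$, then $|\mu(p)-\mu^W(p)|\le\tau\sqrt{\dim V}\,\|p\|_{2,\gamma}$.

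It is essential that $L$ and $\delta$ do not depend on $m$.

*Proof.* For a large absolute constant $C_0$, set
$$\beta=\frac\theta{C_0q},\quad L=\frac{11}\beta,\quad\rho_1=\Big(\frac\alpha4\Big)^{2/\beta},\quad\rho=\frac{\rho_1\sqrt\alpha}{3L},\quad J=\Big\lceil\frac1{\beta\alpha^2\rho^4}\Big\rceil.$$
Let $\mathcal T$ consist of the $J$ largest powers of two below $(\alpha\rho/(72L))^2$, and let $\delta=\sqrt{\min\mathcal T}$. An integer $m_0$, depending only on these constants, is chosen in Step 3.

We construct a finder in three steps. It certifies if no step returns a bump. Here $\Lambda$ refers to its input $\mu$, and all bump searches use $\beta'=\beta/2$.

*Step 1: the subspace.* Let $G$ be the polynomial of degree at most $m+\ell$ with $\gamma(Gp)=\mu(p)$ for all $p$ of that degree. By Lemma 2.1(b), $\|G\|_{2,\gamma}\le e(4\Lambda)^{(m+\ell)/2}$. Let $G_W$ be its orthogonal projection onto $\mathcal M_W$. In this step all norms are in $L_2(\gamma)$.

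Start with $W=\{0\}$. Estimate the Hermite coefficients of $G_W$ to obtain $\widehat G_W\in\mathcal M_W$ within $\tau/(4\sqrt\ell)$ of it. Then $\|\partial_v(\widehat G_W-G_W)\|\le\tau/4$ for every unit $v\perp W$. By an eigenvalue computation, look for a unit $v\perp W$ with $\|\partial_v\widehat G_W\|\ge3\tau/4$. If there is one, add it to $W$ and repeat.

In a Hermite basis adapted to $W$ and $v$, the polynomial $G_W$ keeps a subset of the coefficients of $G$. So each added $v$ satisfies $\|\partial_vG\|\ge\|\partial_vG_W\|\ge\tau/2$. The added vectors are orthonormal, so $\sum_v\|\partial_vG\|^2\le(m+\ell)\|G\|^2$. Hence $\dim W\le C\Lambda^C$. Also $\dim\mathcal M_W\le C\Lambda^Cd^\ell$, so this step takes time $C\Lambda^Cd^{O(\ell)}$.

At termination, $\|\partial_vG_W\|\le\tau$ for all unit $v\perp W$. Let $\mathbf E_V$ denote Gaussian averaging over $x_V$. For $p$ as in (iii),
$$\mu(p)-\mu^W(p)=\gamma\big(G_W(p-\mathbf E_Vp)\big)=\gamma\big((G_W-\mathbf E_VG_W)\,p\big).$$
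The Gaussian Poincaré inequality gives $\|G_W-\mathbf E_VG_W\|\le\tau\sqrt{\dim V}$. This proves (iii).

In Steps 2 and 3, $X$ is the projection of a sample onto $W$, and all vectors lie in $W$. Since $\dim W\le C\Lambda^C$, polynomials of any constant degree cost only a factor $C\Lambda^C$.

*Step 2: heavy tails.* For each $r\in\{2,2m_0,m\}$, we find a bump if some unit vector $v$ has $\|v\cdot X\|_r>L\sqrt r$.

In that case, let $u$ attain $\lambda=\max_{|u|=1}\|u\cdot X_{1/2}\|_r$. By Jensen's inequality, $\lambda\ge L\sqrt{r/2}$. By stationarity, $\mathsf S_{1/2}[(u\cdot x)^{r-1}]=c_uu$, where
$$c_u=\lambda^r-(r-1)\,\mathbf E(u\cdot X_{1/2})^{r-2}\ge\lambda^r/2.$$
So $\psi=(u\cdot x)^{r-1}/c_u$ meets the conditions of Proposition 3.4 with $A=3/(L\sqrt r)$, $R=(2r)^r$ and $S^2=O(qr+\Lambda)$. With accuracy $1/2$, the list has size $Ce^{O(\beta^2\Lambda)}$. It contains some $v$ with $\|v\cdot X_{1/2}\|_r\ge\lambda/2$.

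Put $Y=\sqrt2\,v\cdot X_{1/2}$, so that $\|Y\|_r\ge L\sqrt r/2$. Smoothness gives $\Pr[|Y|>T]\le2e^{(\Lambda-T^2/4)/q}$. By Lemma 2.1(b) and Cauchy–Schwarz, taking $T^2=4\Lambda+C\log(e\Lambda)$ makes $\mathbf E[Y^r1_{|Y|>T}]\le1$.

Suppose no $w_{v,b,1}$ with $|b|\le T$ is $(\beta/2)$-heavy. Then the density of $Y$ on $[-T,T]$ is at most $e^{-\beta b^2/8}/\sqrt{2\pi}$. This gives
$$\|Y\|_r\le4\sqrt r/\beta+1<L\sqrt r/2,$$
a contradiction. So Lemma 3.2 returns a bump, with $1/p_0\le Ce^{O(\beta\Lambda)}$.

If Step 2 returns nothing, then (i) holds, and so do its analogues for $r=2$ and $r=2m_0$.

*Step 3: thin slabs.* We find a bump if $\Pr[|u\cdot X-b|\le\delta]>\alpha$ for some unit $u$ and some $b$. The second moment bound then forces $|b|\le T:=2L/\sqrt\alpha$. By Lemma 3.3(b), some $t\in\mathcal T$ has $\mathbf E|s_t(X_t)|^2\le S^2:=4\Lambda/(tJ)$. The algorithm tries every $t\in\mathcal T$, and we analyze this one. Let
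$$\varphi(y)=\int_0^y\Big(\frac{\sin(s/2)}{s/2}\Big)^2ds,\qquad\chi(z)=\varphi\Big(\frac{z-\sqrt{1-t}\,b}{\sqrt t}\Big).$$
Then $|\varphi|\le\pi$ and $\varphi'\ge0$, with $\varphi'\ge0.7$ on $[-2,2]$. By Bernstein's inequality, all derivatives of $\varphi$ are bounded by $1$. Since $\delta\le\sqrt t$, the event $\{|u\cdot X-b|\le\delta,\ |u\cdot g|\le1\}$ shows that
$$\mathbf E\chi'(u\cdot X_t)\ge0.47\,\alpha/\sqrt t.$$

Let $P$ be the Taylor polynomial of $\chi$ at $0$ of degree $m_0-1$. Then
$$|\chi-P|\le\frac{(|z|/\delta)^{m_0}}{m_0!},\qquad|\chi'-P'|\le\frac{(|z|/\delta)^{m_0-1}}{\delta\,(m_0-1)!}.$$
Both $u\cdot X_t$ and a standard normal have $L_{2m_0}$ norm at most $(L+1)\sqrt{2m_0}$. So for $m_0$ large in terms of $L,\delta,\alpha$, the polynomial $P$ has $L_2$ norm at most $4$ under both laws, and
$$\lambda:=\mathbf EP'(u\cdot X_t)\ge\frac\alpha{3\sqrt t}\ge\frac{24L}\rho.$$

Let $y=\mathsf S_t[P(u\cdot x)]=\mathbf E[X_tP(u\cdot X_t)]-\lambda u$. By the second moment bound, the first term has norm at most $4\sqrt2L\le\rho\lambda/4$. Hence $\psi=-P(u\cdot x)/|y|$ has a unit Stein vector within $\rho/2$ of $u$. Both of its $L_2$ norms are at most $8/\lambda\le A:=24\sqrt t/\alpha$.

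Apply Proposition 3.4 with $r=2$, $R=24/\alpha$ and accuracy $\rho/2$. The list has size
$$\exp\big(O(\rho^{-4}(1+\Lambda/(\alpha^2J)))\big)\le Ce^{O(\beta\Lambda)},$$
and it contains some $v$ with $|v-u|\le\rho$.

By Chebyshev's inequality, $|(v-u)\cdot X|\le2L\rho/\sqrt\alpha$ except with probability $\alpha/2$. As $\delta\le\rho$, we get $\Pr[|v\cdot X-b|\le\rho_1]\ge\alpha/2$. So $w=w_{v,b,\rho_1}$ satisfies
$$\mu(w)\ge\alpha/4=\rho_1^{\beta/2}\ge\gamma(w)^{\beta/2}.$$
Lemma 3.2 returns a bump, with constant $p_0$. Thus (ii) holds if Step 3 returns nothing.

*Complexity.* The finder takes time $Cd^{O(\ell)}e^{O(\beta\Lambda)}$ and has $1/p_0\le Ce^{O(\beta\Lambda)}$, with absolute constants in the $O(\cdot)$. In Algorithm 1, $1/\xi\le C\sigma^{-2q\beta}$. So the finder's inputs have $\Lambda\le2q\log(1/\sigma)+C$. Lemma 3.1 now gives $C\sigma^{-O(q\beta)}$ pieces and time $Cd^{O(\ell)}\sigma^{-O(q\beta)}$. Choose $C_0$ large enough. ∎

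### 5.2 Sandwiching Polynomials

**Lemma 5.2.** Let $k\ge1$, $\eta\in(0,1/2)$ and $\alpha=\eta/(100k)$. There is $\ell=O((k/\eta)^2\log^4(2k/\eta))$ such that for all $L\ge1$ and $\delta\in(0,1)$ there are an even $m$ and $\tau>0$ with the following property. If $\mu$ and $W$ satisfy (i)–(iii), then every Boolean function $f$ of $k$ halfspaces has $p^\pm\in\mathcal M_W$ with $p^-\le f\le p^+$ and $\mu(p^+-p^-)\le\eta$.

Taking $\mu=\gamma$ and $W=\{0\}$ shows that the Gaussian sandwiching degree is at most $\ell$.

*Proof.* Write $f$ as a function of the signs of
$$y_i=\frac{a_i\cdot x-b_i}{\max\{|(a_i)_{W^\perp}|,\ \delta/2\}},\qquad|a_i|=1.$$
For all $s>0$ we have
$$\mu^W(|y_i|\le s)\le s+\alpha.\tag{4}$$
This is trivial for $s>1$. If $|(a_i)_{W^\perp}|\ge\delta/2$, it is Gaussian anti-concentration. Otherwise $|(a_i)_W|\ge1/2$, and it follows from (ii) after conditioning on $x_{W^\perp}$.

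*A randomized evaluation of $f$.* Let $N=\lceil C(k/\eta)\log(2k/\eta)\rceil$ for a large absolute constant $C$. Let $\zeta$ have density proportional to $(\sin(4z)/(4z))^{2r}$. This density has Fourier support in $[-8r,8r]$, and $\Pr[|\zeta|>1]\le4\cdot11^{-r}$. Choose $r=O(\log(2k/\eta))$ so that this probability is at most $\eta/(100N)$.

For each $i$ in turn, make queries $j=0,1,2,\dots$. Query $j$ costs $2^j$ and evaluates $2^jy_i+\zeta$ with a fresh $\zeta$. If the result lies outside $[-1,1]$, take its sign as the sign of $y_i$ and move on to the next $i$. Abort instead of making a query that would bring the total cost above $N$. If all signs are obtained, output the corresponding value of $f$.

Let $g^\pm(x)$ be the expected output when an abort is scored as $\pm1$. At most $N$ queries are made. So with probability at least $1-\eta/100$, every $|\zeta|\le1$, and then all reported signs are correct. Therefore
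$$g^--\eta/50\le f\le g^++\eta/50.$$

On the same event, query $j\ge1$ is attempted for $i$ only if $|y_i|\le2^{2-j}$ and $2^j\le2N$. By (4), for $x\sim\mu^W$ the total cost of all queries that could be attempted has expectation at most $4k\log_2(4N)+4kN\alpha$. By Markov's inequality, the probability of an abort is at most $0.06\eta$. So $\mu^W(g^+-g^-)\le0.12\eta$.

*The functions $g^\pm$ are band-limited.* The probability of each outcome of query $j$, as a function of $y_i$, has Fourier support in $[-8r2^j,8r2^j]$. Each $g^\pm$ is a finite linear combination of products of these probabilities, taken along executions of cost at most $N$. So, with $\Omega=8rN$, the Fourier support of $g^\pm$ lies in
$$\{\xi:\ |\xi_{W^\perp}|\le\Omega,\ |\xi_W|\le2\Omega/\delta\}.$$
Also $|g^\pm|\le1$. These functions depend only on the projections $z$ and $u$ of $x$ onto the spans of the $(a_i)_W$ and of the $(a_i)_{W^\perp}$, respectively. Each span has dimension at most $k$.

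*Taylor expansion.* Let $\ell$ be the least even integer above $60\Omega^2$. Expand $g^\pm$ at the origin to degree $\ell-1$ in $u$, and then expand each term to degree $m-1$ in $z$. Call the result $P^\pm$. By Bernstein's inequality,
$$|g^\pm-P^\pm|\le E:=\frac{(\Omega|u|)^\ell}{\ell!}+\ell\big(1+(\Omega|u|)^\ell\big)\frac{(2\Omega|z|/\delta)^m}{m!}.$$
Since $\ell$ and $m$ are even, $E\in\mathcal M_W$.

Under $\mu^W$, the first term has mean at most $(e\Omega\sqrt{k+\ell}/\ell)^\ell\le2^{-\ell}$. For the second, $u$ and $z$ are independent, and (i) gives $\||z|\|_m\le L\sqrt{km}$. So the last factor has mean at most $(2e\Omega L\sqrt{k/m}/\delta)^m$, which tends to $0$ as $m\to\infty$. Choose $m$ so that $\mu^W(E)\le\eta/20$.

Set $p^\pm=P^\pm\pm(E+\eta/50)$. Then $p^-\le f\le p^+$, and
$$\mu^W(p^+-p^-)\le0.12\eta+4\mu^W(E)+\eta/25\le\eta/2.$$
Finally, $0\le p^+-p^-\le3+4E$. So $\|p^+-p^-\|_{2,\gamma}$ is bounded in terms of $k,\eta,\delta,m$ alone. For small enough $\tau$, property (iii) gives $\mu(p^+-p^-)\le\eta$. ∎

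### 5.3 Proof of the Learning Theorem

*Proof of Theorem 1.6.* Let $\eta=c/32$, and take $\alpha$ and $\ell$ from Lemma 5.2. Take $L$ and $\delta$ from Theorem 5.1, with $\theta$ divided by a large absolute constant. Then take $m$ and $\tau$ from Lemma 5.2.

Given a $(q,\sigma\epsilon)$-smooth marginal, compute the partition of Theorem 5.1. Whitening maps functions of $k$ halfspaces to functions of $k$ halfspaces. So Lemma 5.2 verifies the hypothesis of Lemma 4.1 with $\mathcal V_j=\{p\circ\phi_{w_j}:p\in\mathcal M_W\}$. This space has dimension at most $Cd^\ell\log^C(e/(\sigma\epsilon))$.

Lemmas 4.1 and 4.2 have polynomial overhead of absolute degree, apart from one factor $1/\epsilon$. The total time is therefore $Cd^{O(\ell)}(\sigma\epsilon)^{-\theta}/\epsilon$. Divide $c$ and $\epsilon$ by $3$. ∎

## 6 Lower Bounds

*Proof of Theorem 1.2.* Put $a=\sqrt{2\log(1/\sigma)}$ and $d=\lfloor(a^2/2)^{k/2}\rfloor$. Let $Q$ be the law of $X=ae_I+g$, where $I$ is uniform in $\{1,\dots,d\}$ and $g\sim\gamma$. By Cauchy–Schwarz, $Q$ is $(2,\sigma)$-smooth.

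*A good cell nearly identifies $I$.* For a good cell $R$, let $S_R=\{i:|(e_i)_{V_R}|^2>1/2\}$. Then $|S_R|\le2\dim V_R$. Fix $i\notin S_R$, and let $v$ be the unit vector along $(e_i)_{V_R^\perp}$.

Given $I$ and $X\in R$, the variable $v\cdot X$ is $\mathcal N(a\,v\cdot e_I,1)$. As $k$ is even, its $k$th moment exceeds the Gaussian one by at least $(a\,v\cdot e_I)^k$. So
$$\Pr[I=i\mid R]\,(a^2/2)^{k/2}\le\Delta\le1/2.$$
Summing over $i\notin S_R$ gives $\Pr[I\in S_R\mid R]\ge1/2$.

*Low-dimensional cells are found with few measurements.* Let $r=\lfloor\sqrt d/(8a)\rfloor$, and let $\mathcal G_r$ be the family of good cells with $\dim V_R\le r$. Repeat the following $r$ times: take the first cell $R\in\mathcal G_r$ consistent with the measurements so far, and measure $X_{V_R}$. Then output the first consistent cell. This uses at most $r^2$ adaptive measurements, which we may take to be orthonormal.

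Suppose $X\in R^*\in\mathcal G_r$. Let $\bar V_R$ denote the projection of $V_R$ onto the unmeasured subspace. If $R\ne R^*$ is consistent, then $\bar V_R\cap\bar V_{R^*}\ne\{0\}$. Otherwise the projections onto these two spaces could be prescribed independently, and the two cells would intersect. So each round lowers $\dim\bar V_{R^*}$ until it is zero. At that point $R^*$ is the only consistent cell, so the procedure outputs $R^*$.

*Few measurements cannot identify $I$.* Let $P_0$ be the law of the transcript under $\gamma$, and $P_i$ its law given $I=i$. If $v_1,v_2,\dots$ are the measured directions, the chain rule gives
$$\mathrm{KL}(P_0\|P_i)=\frac{a^2}2\,\mathbf E_{P_0}\sum_s(v_s\cdot e_i)^2.$$
The average over $i$ is at most $a^2r^2/(2d)$. By Pinsker's inequality, the output cell $R$ satisfies $I\in S_R$ with probability at most
$$\frac{2r}d+\frac{ar}{2\sqrt d}<\frac18.$$
Hence $\mathcal G_r$ has mass less than $1/4$.

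The remaining good cells have total mass at least $1/4$. Each has mass at most $\delta^{\dim V_R}\le\delta^{\sqrt d/(8a)}$. Finally, $\sqrt d/(8a)\ge\frac1{16}\log^{(k-2)/4}(1/\sigma)$. ∎

**Proposition 6.1.** Let $d=2$, $q=1$ and $k=4$, and let $\Delta$ be a small absolute constant. For some $Q$, every soft partition as in Theorem 1.4 has $\Omega(\sigma^{-1/2})$ pieces.

*Proof.* Let $p(x)=|x|^2-1$, and let $Q$ be $\gamma$ conditioned on $|p|\le s$, so that $\sigma=\Theta(s)$. Consider a certified piece with reference $\mathcal N(m,\Sigma)$. Fact 2.2, applied to $p^2$ in whitened coordinates, gives
$$2\,\mathrm{tr}\,\Sigma^2\le\mathbf E_{\mathcal N(m,\Sigma)}\,p^2\le2Q_j(p^2)\le2s^2.$$
So $\|\Sigma\|\le s$ and $Q_j(|x-m|^2)\le4s$. Half of the piece therefore lies in a disc of radius $\sqrt{8s}$. Such a disc has $Q$-mass $O(\sqrt s)$, so $Q(\pi_j)=O(\sqrt s)$. ∎

The next bound follows from the method of [DKPZ21], as in [DIKM26, Appendix E]. We include the degree estimate that it needs.

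**Proposition 6.2.** Fix $k$ and a sufficiently small $c$, and let $\epsilon\le c$. For large $d$, an SQ algorithm that learns functions of $k$ halfspaces under $\gamma$ to error $(1+c)\mathrm{opt}+\epsilon$ needs $2^{d^{\Omega(1)}}$ queries or tolerance $d^{-\Omega(k^2/c^2)}$.

*Proof.* Such an algorithm achieves error $\mathrm{opt}+2c$. By the generic lower bound of [DKPZ21], it needs $2^{d^{\Omega(1)}}$ queries or tolerance $d^{-\Omega(r)}$, provided the class contains all rotations of a univariate $f$ with $\|f-p\|_{1,\gamma}\ge4c$ for all $p$ of degree at most $r$. For $k=1$, the bound $r=\Omega(1/c^2)$ is recorded there.

For $k\ge2$, let $\omega=k/(100c)$ and $g(z)=\mathrm{sign}\sin(\omega z)$. Let $f$ have sign changes exactly at $0,\pi/\omega,\dots,(k-1)\pi/\omega$, and agree with $g$ between them. The two unbounded intervals contribute nonnegative alternating series to $\gamma(fg)$. So $\gamma(fg)\ge\gamma([0,(k-1)\pi/\omega])\ge30c$.

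The part of $e^{isz}$ of degree at most $r$ has squared norm $\Pr[\mathrm{Poisson}(s^2)\le r]\le2^re^{-s^2/2}$. Expand $g$ in its Fourier series and use $\|p\|_{2,\gamma}\le3^r\|p\|_{1,\gamma}$. This gives $|\gamma(gp)|\le4\cdot5^re^{-\omega^2/4}\le c$ whenever $\|p\|_{1,\gamma}\le2$ and $\deg p\le r=\lfloor\omega^2/16\rfloor$. Hence $\|f-p\|_{1,\gamma}\ge\gamma(g(f-p))\ge29c$. If $\|p\|_{1,\gamma}>2$, then $\|f-p\|_{1,\gamma}\ge1$. ∎

**Remark 6.3.** Theorem 1.6 does not extend to all classes in Theorem 1.5, by the classical cap-packing argument. The unit ball in $\mathbb R^K$ has $\Omega_K(s^{1-K})$ disjoint caps of angular radius $s$, each of Gaussian mass $\Theta_K(s^{K+1})$. Deleting any subfamily leaves a convex set. With $s^2$ a large multiple of $\epsilon$, a learner must see a point in a constant fraction of the caps. So learning convex $K$-MIMs takes $\Omega_K(\epsilon^{-(K+1)/2})$ samples, even without noise.
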